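\documentclass[a4paper,10pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\cnum}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\iL}{\sqrt{-1}\Lambda}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\av}{av}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title{Resolvents and Hermitian-Einstein metrics\\
on analytically stable bundles}
\author{Claude}
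\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mochizuki's theorem that an analytically stable
bundle has a Hermitian-Einstein metric, over a class of K\"ahler manifolds
whose volume may be infinite. The $C^0$-bound and the $L^2$-bound both come
from one formula for the resolvent of the ratio of two metrics.
We use no heat equation, no Donaldson functional, no Bochner inequality and
no earlier existence theorem for Hermitian-Einstein metrics.
The compact and non-compact cases are proved together,
equivariantly for a compact group.
\end{abstract}

\section{Introduction}

Consider a holomorphic vector bundle $E$ of rank $r$ over a K\"ahler manifold
$X$. For a Hermitian metric $h$ of $E$, write $F(h)$ for its Chern curvature,
$F(h)^{\bot}$ for the trace free part, and $\Lambda$ for the contraction with
the K\"ahler form. The Hermitian-Einstein equation is
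\[
 \Lambda F(h)^{\bot}=0.
\]
Over a compact $X$ it has a solution whenever $E$ is stable, by the work of
Narasimhan-Seshadri \cite{NS}, Donaldson \cite{D85,D87} and
Uhlenbeck-Yau \cite{UY}. Simpson \cite{Simpson} treated a class of non-compact
manifolds of finite volume, on which stability is measured by a reference
metric $h_0$. Mochizuki removed the restriction on the volume, with
applications to periodic instantons and monopoles in view.
Our purpose is to give a simpler proof of his theorem, including its
equivariant form.

\begin{thm}[Mochizuki \cite{Mochizuki}; Theorem \ref{thm;main} below]
\label{thm;intro}
Under Assumption {\rm\ref{assumption;base}} on $X$, every analytically stable
$(E,h_0)$ admits a Hermitian-Einstein metric $h=h_0b$ for which
$\det b=1$, both $b$ and $b^{-1}$ are bounded, and $\delbar b$ is $L^2$.
\end{thm}

Let us recall the known proofs. In \cite{Mochizuki}, the compact case is quoted
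from \cite{Simpson}, and the non-compact case has four steps.
\begin{description}
\item[(a)] The equation is solved on an exhausting sequence of compact regions
by Donaldson's theorem on the Dirichlet problem \cite{D92},
which rests on the heat equation.
\item[(b)] The Donaldson functional is constructed on these regions and shown
to decrease along the heat flow.
\item[(c)] If the solutions $b_i$ are unbounded, a limit of rescalings of
$\log b_i$ is analysed as in \cite[\S5]{Simpson}. Its eigenvalues are shown
to be constant, its spectral projections give a filtration of $E$,
and some member of the filtration contradicts stability.
\item[(d)] A Bochner inequality for $b_i^{-1}\del b_i$ gives the $C^1$-bound.
\end{description}
The closest later work, and the shortest proof that we know, is that of
C.~Zhang and X.~Zhang \cite{ZZ}, written for Higgs bundles on non-compact
Gauduchon manifolds without group action. They replace (b) by an integral
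identity for $\log b$ from \cite{NZ,ZZZ}, and keep (a), (c) and (d).
See also Wu-Zhang \cite{WZ}. For compact $X$, Wang-Yang-Yau \cite{WYY} recently
gave another proof of the Donaldson-Uhlenbeck-Yau theorem, through a twisted
equation, a Bochner inequality and the construction of subsheaves in \cite{UY}.

We work with the resolvents $q_t=t(t+b)^{-1}$ $(t>0)$ in place of $\log b$.
Put $K_0=\iL F(h_0)^{\bot}$. If $b$ solves the Dirichlet problem on a region
$Z$, integrating the Laplacian of $\log\det(1+b/t)$ gives
\[
 \int_Z\bigl|q_t^{-1/2}(\delbar q_t)(1-q_t)^{-1/2}\bigr|^2
 \leq\int_Z\Tr(q_tK_0).
\]
This is already the inequality which a destabilizing projection has to satisfy,
and the weights force a limit projection to be holomorphic.
On the other hand, at each point we have
\[
 \int_0^{\infty}\Tr\bigl(q_t(1-q_t)\bigr)\frac{dt}{t}=r.
\]
So $q_t$ is close to a projection for most values of $\log t$.
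If the $b_i$ are unbounded, we choose one such $t_i$ for each $i$, and a single
weak limit is the destabilizing projection. This replaces (b) and (c).
We replace (d) by rescaling and the mean value inequality.
The resulting estimate holds up to the boundary, so that the Leray-Schauder
degree replaces (a), and also covers the compact case.

Apart from textbook analysis, we quote only the regularity theorem of
Uhlenbeck and Yau for weakly holomorphic projections
(Proposition \ref{prop;UY}). It is a local statement which involves neither
stability nor the Hermitian-Einstein equation, and it is quoted for the same
purpose in \cite{Simpson,Mochizuki,ZZ}.

Several ideas are borrowed. The exhaustion by Dirichlet problems and the use of
$\det b=1$ to find the sign of a boundary term are taken from \cite{Mochizuki}.
The perturbation by $\epsilon\log b$ is from \cite{UY}, and its Dirichlet
problem was solved by a heat flow in \cite{ZZZ}. It is also an idea of \cite{UY}
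to obtain one projection from the small eigenvalues of $b_i$; there it is
a double limit of fractional powers. Integrating a pointwise identity in place
of using a functional is as in \cite{UY,NZ,ZZ}. Rescaling arguments for the
$C^1$-bound go back to \cite{D85}, and Xiong-Yang-Yau \cite{XYY} combine
rescaling with a Liouville property, which they derive from an energy estimate.
Our formula for $\log\det(1+b/t)$ is a special case of the Gauss-Codazzi
equation (Remark \ref{rem;Gauss}). What we believe to be new is its use for
the $C^0$-bound, together with the averaging over $t$.

\section{Hermitian-Einstein metrics on analytically stable bundles}

\subsection{Assumption on the K\"ahler manifold}

Throughout, $X$ is a connected K\"ahler manifold of dimension $n$, compact or
not, on which a compact Lie group $G$ acts smoothly by holomorphic isometries.
We omit the volume form from integrals. On functions we put
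$\Delta:=\iL\delbar\del=\frac12d^{\ast}d$, so that
subharmonic means $\Delta f\leq0$.

\begin{assumption}
\label{assumption;base}
We are given an integrable $G$-invariant function $\varphi:X\to\real_{>0}$ and
a function $C_X:\real_{>0}\to\real_{>0}$ with the following property.
If $B>0$, and if a bounded function $f\geq0$ satisfies $\Delta f\leq B\varphi$
in the sense of distributions, then
\[
 \sup_Xf\leq C_X(B)\Bigl(1+\int_Xf\varphi\Bigr).
\]
\end{assumption}

In \cite[Assumption 2.1]{Mochizuki}, bounded subharmonic functions are also
required to be harmonic. We shall not use that condition.
Examples can be found in \cite[\S3]{Mochizuki}.

\subsection{Analytic stability}

Let $(E,h_0)$ be a $G$-equivariant Hermitian holomorphic vector bundle of rank
$r$. The Chern connection of $h_0$ induces a connection $\nabla=\del+\delbar$
on $\End(E)$. All adjoints and norms refer to $h_0$. Thus
$|u|^2=\Tr(uu^{\dagger})$ for an endomorphism $u$, and
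$|\beta|^2=-\iL\Tr(\beta\wedge\beta^{\dagger})$ for an $\End(E)$-valued
$(0,1)$-form $\beta$. We write $1$ for the identity of $E$.

We always suppose that $|\Lambda F(h_0)|$ is at most a constant multiple of
$\varphi$. Put $K_0:=\iL F(h_0)^{\bot}$, and fix $B>0$ with
$\sqrt r\,|K_0|\leq B\varphi$. Then
\begin{equation}
\label{eq;B}
 |\Tr(uK_0)|\leq\sqrt r\,|K_0|\leq B\varphi
 \qquad\mbox{if }u=u^{\dagger}\mbox{ and }0\leq u\leq1.
\end{equation}

A saturated subsheaf $V\subset E$ is a subbundle outside an analytic subset of
codimension at least $2$. Let $\pi_V$ be the orthogonal projection onto it.
The degree of $V$ is the integral of $\iL\Tr F(h_{0|V})$ over the complement
of that subset. By the Chern-Weil formula, it equals
\[
 \deg(V,h_0)=\int_X\Tr\bigl(\pi_V\iL F(h_0)\bigr)-\int_X|\delbar\pi_V|^2
 \ \in\real\cup\{-\infty\}.
\]

\begin{df}
We call $(E,h_0)$ analytically stable with respect to $G$ if every
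$G$-equivariant saturated subsheaf $V$ with $0<\rank V<r$ satisfies
$\deg(V,h_0)/\rank V<\deg(E,h_0)/r$, or equivalently
\begin{equation}
\label{eq;stable}
 \int_X\Tr(\pi_VK_0)<\int_X|\delbar\pi_V|^2.
\end{equation}
\end{df}

\subsection{Statement}

The following is \cite[Theorem 2.5]{Mochizuki}.
Its proof occupies \S\ref{subsection;C0pre}--\ref{subsection;end}.

\begin{thm}
\label{thm;main}
Let $X$ satisfy Assumption {\rm\ref{assumption;base}}, and let $(E,h_0)$ be
analytically stable with respect to $G$. Then $E$ carries a $G$-invariant
Hermitian-Einstein metric $h=h_0b$ such that $\det b=1$,
the functions $|b|$ and $|b^{-1}|$ are bounded, and
$\int_X|\delbar b|^2<\infty$.
\end{thm}

\subsection{Review of two quoted results}

We write $L^m_k$ for the Sobolev space with $k$ derivatives in $L^m$.
We freely use the Rellich and Sobolev theorems, and the $L^m$ and Schauder
theories of linear elliptic operators with scalar principal part
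(see \cite[Chapters 6--9]{GT}).

\begin{prop}[Uhlenbeck-Yau \mbox{\cite[\S7]{UY}}]
\label{prop;UY}
Let $\pi$ be a locally $L_1^2$ section of $\End(E)$ such that
$\pi=\pi^{\dagger}=\pi^2$ and $(1-\pi)\delbar\pi=0$ almost everywhere.
Then $\pi=\pi_V$ almost everywhere, for a saturated coherent subsheaf
$V\subset E$.
\hfill\qed
\end{prop}

See also \cite[Proposition 5.8]{Simpson} and \cite{Popovici}; the proofs are
local on $X$. As $E/V$ is torsion-free, $V$ consists exactly of the holomorphic
sections $v$ with $\pi v=v$ almost everywhere. In particular, $V$ is
$G$-equivariant if $\pi$ is $G$-invariant.

\begin{prop}[Leray-Schauder \cite{LS}]
\label{prop;LS}
Let $\cB$ be a real Banach space. Let $(\tau,s)\mapsto\Phi_{\tau}(s)$ be a
continuous map $[0,1]\times\cB\to\cB$ which sends bounded sets to relatively
compact sets. Suppose that the fixed points of all $\Phi_{\tau}$ form a bounded
set, that $0$ is the only fixed point of $\Phi_0$, and that
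$\|\Phi_0(s)\|=o(\|s\|)$ as $s\to0$. Then $\Phi_1$ has a fixed point.
\hfill\qed
\end{prop}

Indeed, $\mathrm{id}-\Phi_0$ has degree $1$ on a small ball, hence on a large
ball, where the degree does not depend on $\tau$.

\subsection{Preliminary for $C^0$-bound}
\label{subsection;C0pre}

\subsubsection{Resolvents}

Let $\cS\subset\End(E)$ be the real subbundle of trace free self-adjoint
endomorphisms. For a smooth section $s$ of $\cS$, we put $b:=e^s$,
$h:=h_0b=h_0(b\,\cdot,\cdot)$ and
\[
 K(s):=b^{1/2}\bigl(\iL F(h)^{\bot}\bigr)b^{-1/2}.
\]
This is a section of $\cS$, and it vanishes if and only if $h$ is
Hermitian-Einstein. Since $F(h)=F(h_0)+\delbar(b^{-1}\del b)$ and $\det b=1$,
we have
\begin{equation}
\label{eq;K}
 b^{-1/2}K(s)b^{1/2}=K_0+\iL\delbar(b^{-1}\del b).
\end{equation}
For $t>0$, we put
\[
 q_t:=t(t+b)^{-1},\qquad p_t:=1-q_t=b(t+b)^{-1},
\]
\[
 f_t:=\log\det(1+b/t),\qquad
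 \beta_t:=q_t^{-1/2}(\delbar q_t)\,p_t^{-1/2}.
\]
Note that $0<q_t<1$, and hence $|\delbar q_t|\leq|\beta_t|$.

\begin{lem}
\label{lem;identity}
We have $\Delta f_t=\Tr\bigl(p_tK(s)\bigr)+\Tr(q_tK_0)-|\beta_t|^2$.
\end{lem}
\pf
We drop the subscript $t$. From $\del p=t(t+b)^{-1}(\del b)(t+b)^{-1}$ we get
$b^{-1}\del b=p^{-1}(\del p)q^{-1}$. Apply $\iL\delbar$ to
$\del f=\Tr(p\,b^{-1}\del b)$. Because $p$ commutes with $b$,
(\ref{eq;K}) gives
\[
 \Delta f=\Tr\bigl(p(K(s)-K_0)\bigr)
 +\iL\Tr\bigl(\delbar p\wedge p^{-1}(\del p)q^{-1}\bigr).
\]
The last term is $\iL\Tr(\beta\wedge\beta^{\dagger})=-|\beta|^2$,
and $-\Tr(pK_0)=\Tr(qK_0)$.
\hfill\qed

\begin{rem}
\label{rem;Gauss}
Lemma {\rm\ref{lem;identity}} is the trace of the Gauss-Codazzi equation for
the diagonal subbundle of $(E,th_0)\oplus(E,h)$, whose induced metric is
$h_0(t+b)$.
\hfill\qed
\end{rem}

\subsubsection{Inequalities for solutions}

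By a {\em region} we mean a non-empty compact $G$-invariant submanifold
$Z\subset X$ of codimension $0$ with smooth boundary. The boundary may be empty.
For $\epsilon\geq0$, we consider the following problem for a smooth section $s$
of $\cS_{|Z}$:
\begin{equation}
\label{eq;Dirichlet}
 K(s)+\epsilon s=0,\qquad s_{|\del Z}=0.
\end{equation}

\begin{cor}
\label{cor;ineq}
If $s$ solves {\rm(\ref{eq;Dirichlet})}, then for every $t>0$ we have
$\Delta f_t\leq B\varphi$ on $Z$, and
\begin{equation}
\label{eq;energy}
 \int_Z|\delbar q_t|^2\leq\int_Z|\beta_t|^2
 \leq\int_Z\Tr(q_tK_0)\leq B\int_X\varphi.
\end{equation}
\end{cor}
\pf
Let $\sigma_1,\ldots,\sigma_r$ be the eigenvalues of $s$ at a point.
Their sum is $0$, and $\psi(\sigma)=e^{\sigma}/(t+e^{\sigma})$ is increasing, so
$\Tr(p_ts)=\sum(\psi(\sigma_k)-\psi(0))\sigma_k\geq0$.
Lemma \ref{lem;identity} therefore gives
\begin{equation}
\label{eq;pointwise}
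 \Delta f_t+|\beta_t|^2\leq\Tr(q_tK_0)\leq B\varphi.
\end{equation}
By the convexity of $\log(1+e^{\sigma}/t)$, we have $f_t\geq r\log(1+1/t)$,
with equality on $\del Z$. So the outward normal derivative $\del_{\nu}f_t$ is
non-positive, and $\int_Z\Delta f_t=-\frac12\int_{\del Z}\del_{\nu}f_t\geq0$.
It remains to integrate (\ref{eq;pointwise}).
\hfill\qed

\subsection{Preliminary for $C^1$-bound}

\subsubsection{Liouville type lemma}

\begin{lem}
\label{lem;Liouville}
Let $\Omega$ be $\cnum^n$ or a closed half-space in $\cnum^n$. Let $H$ be a
bounded continuous map from $\Omega$ to the positive definite Hermitian
$r\times r$ matrices of determinant $1$, with $H=1$ on $\del\Omega$.
If $v^{\dagger}Hv$ is subharmonic in the interior for every $v\in\cnum^r$,
then $H$ is constant.
\end{lem}
\pf
Let $\av_{\rho}$ denote the average over $\{|z|\leq\rho\}$.
A bounded subharmonic function $u$ on $\cnum^n$ satisfies
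$\av_{\rho}(u)\to\sup u$ as $\rho\to\infty$. Indeed, for each fixed $z$, the mean
value inequality at $z$ gives $u(z)\leq\av_{\rho}(u)+O(\rho^{-1})$.

Suppose $\Omega=\cnum^n$. Taking $u=v^{\dagger}Hv$, we see that
$A=\lim\av_{\rho}(H)$ exists and that $H\leq A$. Since
$\av_{\rho}|A-H|\leq\av_{\rho}\Tr(A-H)\to0$, the matrix $A$ is a limit of values
of $H$. Hence $\det A=1=\det H$, and $0<H\leq A$ forces $H=A$.

Suppose that $\Omega$ is a half-space. The function $u=\Tr H-r$ is non-negative,
and it vanishes exactly where $H=1$. Its extension by $0$ is subharmonic on
$\cnum^n$. Hence $\sup u=\lim\av_{\rho}(u)\leq\frac12\sup u$, and $u=0$.
\hfill\qed

\subsubsection{Gradient estimate}

On sections of $\End(E)$, put
$\Box:=\frac12\iL(\delbar\del-\del\delbar)=\frac12\nabla^{\ast}\nabla$.
This operator preserves $\cS$. We multiply (\ref{eq;K}) by $b$ and use
$\iL(\delbar\del+\del\delbar)b=[K_0,b]$, to obtain
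\begin{equation}
\label{eq;box}
 b^{1/2}K(s)b^{1/2}=\Box b+\tfrac12(K_0b+bK_0)+Q(b),\qquad
 Q(b):=-\iL\bigl(\delbar b\wedge b^{-1}\del b\bigr).
\end{equation}
As $\delbar b=(\del b)^{\dagger}$, the endomorphism $Q(b)$ is positive
semidefinite.

\begin{lem}
\label{lem;C1}
Given a region $Z$, a smooth function $\chi\geq0$ on $Z$ and $M>0$, there is
a constant $C$ such that $\chi|\nabla s|\leq C$ for every smooth section $s$ of
$\cS_{|Z}$ with $|s|+|K(s)|\leq M$ and $(\chi s)_{|\del Z}=0$.
\end{lem}
\pf
Since $|s|\leq M$, it suffices to bound $\chi|\nabla b|$. Suppose that, for
a sequence $b_j$, the maximum of $\chi|\nabla b_j|$ is attained at $P_j$ and
tends to $\infty$. Then $N_j:=|\nabla b_j|(P_j)\to\infty$, and we may suppose
$P_j\to P$. Near $P$, choose a unitary frame of $E$ and holomorphic coordinates
orthonormal at $P$. Put
\[
 H_j(z):=b_j(P_j+z/N_j).
\]
Along a subsequence, the domains of $H_j$ converge smoothly on bounded sets to
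a set $\Omega\ni0$, which is $\cnum^n$ or a closed half-space.

Because $\chi$ is Lipschitz and $N_j\chi(P_j)\to\infty$, the ratio
$\chi(P_j+z/N_j)/\chi(P_j)$ tends to $1$ uniformly for bounded $z$.
Hence, on any bounded set and for large $j$, we have $|dH_j|\leq2$, and $H_j=1$
at the points which come from $\del Z$. We also have $|dH_j(0)|\to1$.
Let $\Delta_j$ be the operator $\Delta$ of the rescaled K\"ahler metric;
its coefficients converge smoothly to the Euclidean ones.
By (\ref{eq;box}), on bounded sets
\[
 \Delta_jH_j=-N_j^{-2}Q(b_j)+O(N_j^{-1}),
\]
and the right hand side is bounded. The local $L^m_2$-estimates in the interior
and at the boundary \cite[Theorems 9.11, 9.13]{GT}, with $m>2n$, show that
a subsequence converges locally in $C^1$, up to the boundary, to a map $H$ on
$\Omega$. As $Q(b_j)\geq0$, the limit satisfies the hypotheses of
Lemma \ref{lem;Liouville}. So $H$ is constant, which contradicts $|dH(0)|=1$.
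\hfill\qed

\subsection{Dirichlet problem for the perturbed equation}

\begin{prop}
\label{prop;Dirichlet}
For every region $Z$ and every $\epsilon>0$, the problem
{\rm(\ref{eq;Dirichlet})} has a $G$-invariant solution.
\end{prop}
\pf
For $0\leq\tau\leq1$, we consider
\begin{equation}
\label{eq;tau}
 K(s)+\epsilon s=(1-\tau)K_0,\qquad s_{|\del Z}=0.
\end{equation}
Let us first bound its smooth solutions. In terms of the eigenvalues of $s$,
\[
 f_1=\sum\log\bigl(2\cosh(\sigma_k/2)\bigr),\qquad
 \Tr(p_1s)=\tfrac12\sum\sigma_k\tanh(\sigma_k/2).
\]
Both expressions tend to $\infty$ with $|s|$, and both are minimal only at
$s=0$. If $s$ is not identically $0$, then $f_1$ attains its maximum at an
interior point where $s\neq0$. There $\Delta f_1\geq0$, and
Lemma \ref{lem;identity} gives
\[
 0<\epsilon\Tr(p_1s)\leq\tau\Tr(q_1K_0)\leq\tau\sqrt r\,\max_Z|K_0|.
\]
So $s=0$ is the only solution for $\tau=0$. For every $\tau$, we get a uniform
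bound for $|s|$ at that point, hence for $\max f_1$, and hence for $\max|s|$.
Lemma \ref{lem;C1} with $\chi=1$ then bounds all solutions of (\ref{eq;tau})
in $C^1(Z)$.

Next, we write (\ref{eq;tau}) as a fixed point problem. Put
\[
 J_s(u):=e^{-s/2}\,(d\exp)_s(u)\,e^{-s/2}=\int_{-1/2}^{1/2}e^{ys}ue^{-ys}\,dy.
\]
This map preserves $\cS$ and fixes $s$. It is invertible, since it multiplies
each matrix entry in an eigenbasis of $s$ by a positive number.
By (\ref{eq;box}) and the chain rule,
\[
 K(s)=K_0+J_s(\Box s)+R(s,\nabla s).
\]
Here $R$ is the sum of
$\frac12(e^{-s/2}K_0e^{s/2}+e^{s/2}K_0e^{-s/2})-K_0$ and a quadratic form in
$\nabla s$ with coefficients smooth in $s$. Thus $R$ is a smooth equivariant
fibre-preserving map with values in $\cS$, and it vanishes to second order at
$(0,0)$. The equation in (\ref{eq;tau}) becomes
\begin{equation}
\label{eq;semilinear}
 (\Box+\epsilon)s=-J_s^{-1}\bigl(\tau K_0+R(s,\nabla s)\bigr).
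\end{equation}

Let $\cB$ be the Banach space of $G$-invariant $C^1$-sections of $\cS_{|Z}$
which vanish on $\del Z$. With the Dirichlet condition, the positive operator
$\Box+\epsilon$ has an inverse. The inverse commutes with $G$ and is bounded
from $C^0$ to $L^m_2$ for $m>2n$, hence compact from $C^0$ to $C^1$.
Let $\Phi_{\tau}(s)\in\cB$ be the image under this inverse of the right hand
side of (\ref{eq;semilinear}). By the Schauder theory, the fixed points of
$\Phi_{\tau}$ are smooth, so they are the invariant solutions of (\ref{eq;tau}).
Moreover $\|\Phi_0(s)\|=O(\|s\|^2)$ as $s\to0$.
Proposition \ref{prop;LS} now provides a solution for $\tau=1$.
\hfill\qed

\subsection{Sequence of solutions and $C^0$-bound}

If $X$ is compact, put $X_i:=X$ for $i=1,2,\ldots$. Otherwise, average a smooth
proper function $X\to\real_{\geq0}$ over $G$. The average is proper because $G$
is compact. Let $X_i$ be its sublevel sets at an increasing sequence of large
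regular values tending to $\infty$. In both cases the $X_i$ are regions, and
their interiors exhaust $X$. By Proposition \ref{prop;Dirichlet}, we can choose
a $G$-invariant solution $s_i$ of (\ref{eq;Dirichlet}) on $X_i$ with
$\epsilon=1/i$.

\begin{prop}
\label{prop;C0}
If $(E,h_0)$ is analytically stable with respect to $G$, then
$\max_{X_i}|s_i|$ is bounded independently of $i$.
\end{prop}

\subsubsection{Choice of the resolvent parameter}

Put $a:=2C_X(B)+2$. Let $s$ be a solution of (\ref{eq;Dirichlet}) on a region
$Z$. As $t$ runs over $\real_{>0}$, $\max_Zf_t$ decreases continuously and
strictly from $\infty$ to $0$. We define $T=T(s)$ by
\[
 \max_Zf_T=a.
\]
Then $1+b/T\leq e^a$. Since $\det b=1$, an upper bound for $T$ gives one for
$|s|$. If $T$ is large, some $q_t$ is close to a projection different from
$0$ and $1$, in the following sense.

\begin{lem}
\label{lem;choice}
If $T>r$, there exists $t\in[1,T]$ such that
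\begin{equation}
\label{eq;choice}
 \int_Z\Tr\bigl(q_t(1-q_t)\bigr)\varphi\leq\frac{r}{\log T}\int_X\varphi,
 \qquad
 \Tr q_t\geq\frac12,
 \qquad
 \int_Z\Tr(1-q_t)\varphi\geq e^{-a}.
\end{equation}
\end{lem}
\pf
We have $\int_0^{\infty}\lambda(t+\lambda)^{-2}dt=1$ for each eigenvalue
$\lambda$ of $b$. Hence
\[
 \int_1^T\Bigl(\int_Z\Tr(q_tp_t)\varphi\Bigr)\frac{dt}{t}\leq r\int_X\varphi,
\]
and the first inequality holds for some $t\in[1,T]$. We show that the other two
hold for every $t\in[1,T]$. For the second, it suffices to note that $b$ has
an eigenvalue $\leq1$ at each point.

For the third, let $\eta$ be a smooth convex function on $\real$ with
$\eta(x)=0$ for $x\leq1$, $0\leq\eta'\leq1$ and $\eta(x)\geq x-2$;
a mollification of $\max(x-2,0)$ will do. On $\del Z$ we have
$f_T=r\log(1+1/T)<1$. So $\eta(f_T)$ extends by $0$ to a smooth bounded function
on $X$. On $Z$ we have $0\leq\eta(f_T)\leq f_T$, and
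$\Delta\eta(f_T)\leq\eta'(f_T)\Delta f_T\leq B\varphi$ by
Corollary \ref{cor;ineq}. Assumption \ref{assumption;base} gives
\[
 2C_X(B)=a-2\leq\eta(a)\leq C_X(B)\Bigl(1+\int_Zf_T\varphi\Bigr),
\]
that is, $\int_Zf_T\varphi\geq1$. Each eigenvalue $x$ of $b/T$ satisfies
$1+x\leq e^a$, and so $\log(1+x)\leq x\leq e^ax/(1+x)$. Therefore
$f_T\leq e^a\Tr p_T\leq e^a\Tr p_t$, and the third inequality follows.
\hfill\qed

\subsubsection{Proof of Proposition \ref{prop;C0}}

Suppose that the proposition is false. After passing to a subsequence,
$r<T(s_i)\to\infty$. For each $s_i$, take $t$ as in Lemma \ref{lem;choice}, and
write $\pi_i$ and $\gamma_i$ for the corresponding $q_t$ and $\beta_t$.

The $\pi_i$ are self-adjoint, $0<\pi_i<1$, and $\int_{X_i}|\delbar\pi_i|^2$ is
bounded by (\ref{eq;energy}). So they are bounded in $L_1^2$ on every compact
set. A subsequence converges, locally weakly in $L_1^2$ and almost everywhere,
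to a $G$-invariant self-adjoint section $\pi$ with $0\leq\pi\leq1$.
As $\varphi$ is integrable, dominated convergence in (\ref{eq;choice}) gives
\[
 \int_X\Tr\bigl(\pi(1-\pi)\bigr)\varphi=0,\qquad
 \Tr\pi\geq\frac12,\qquad
 \int_X\Tr(1-\pi)\varphi\geq e^{-a}.
\]
Hence $\pi^2=\pi$ almost everywhere, and $\pi$ is neither $0$ nor $1$.

From $\delbar\pi_i=\pi_i^{1/2}\gamma_i(1-\pi_i)^{1/2}$ we obtain
\[
 \bigl|(1-\pi_i)\delbar\pi_i\bigr|
 \leq\bigl(\Tr(\pi_i(1-\pi_i))\bigr)^{1/2}\,|\gamma_i|.
\]
The first factor on the right tends to $0$ locally in $L^2$, and the second is
bounded in $L^2$ by (\ref{eq;energy}). So $(1-\pi_i)\delbar\pi_i\to0$ locally in
$L^1$. Locally in $L^2$, we also have $\pi_i\to\pi$ strongly and
$\delbar\pi_i\to\delbar\pi$ weakly. It follows that $(1-\pi)\delbar\pi=0$.

By Proposition \ref{prop;UY}, $\pi=\pi_V$ for a $G$-equivariant saturated
subsheaf $V$. Since $X$ is connected and $\pi\neq0,1$, we have $0<\rank V<r$.
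Finally, we pass to the limit in (\ref{eq;energy}), using weak lower
semicontinuity on compact sets on the left, and (\ref{eq;B}) with dominated
convergence on the right:
\[
 \int_X|\delbar\pi_V|^2
 \leq\liminf_{i\to\infty}\int_{X_i}|\delbar\pi_i|^2
 \leq\lim_{i\to\infty}\int_{X_i}\Tr(\pi_iK_0)
 =\int_X\Tr(\pi_VK_0).
\]
This contradicts (\ref{eq;stable}).
\hfill\qed

\subsection{Proof of Theorem \ref{thm;main}}
\label{subsection;end}

By Proposition \ref{prop;C0}, the sections $s_i$ and $K(s_i)=-s_i/i$ are
uniformly bounded. We apply Lemma \ref{lem;C1} to $s_i$ $(i\geq k)$ on each
fixed $X_k$, with $\chi$ supported in the interior. It shows that the $s_i$ are
bounded in $C^1$ on compact sets. They satisfy (\ref{eq;semilinear}) with
$\tau=1$ and $\epsilon=1/i$, so the interior $L^m$ and Schauder estimates bound
all their derivatives on compact sets. Hence a subsequence converges locally in
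$C^{\infty}$ to a bounded $G$-invariant section $s$ of $\cS$ with $K(s)=0$.

Put $b:=e^s$. Then $h=h_0b$ is a $G$-invariant Hermitian-Einstein metric,
$\det b=1$, and $b$ and $b^{-1}$ are bounded. By (\ref{eq;energy}) with $t=1$
and Fatou's lemma, $q_1=(1+b)^{-1}$ satisfies
$\int_X|\delbar q_1|^2\leq B\int_X\varphi$. Therefore
$\delbar b=-(1+b)(\delbar q_1)(1+b)$ is $L^2$.
\hfill\qed

\end{document}
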